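\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=0.9in,bottom=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\pp}{\mathbf p}
\newcommand{\qq}{\mathbf q}
\newcommand{\zz}{\mathbf z}
\newcommand{\bA}{\mathbf A}
\newcommand{\qqbar}{\bar{\qq}}
\newcommand{\GammaAqp}{\Gamma_{\bA,\qq,\pp}^{m,n}}
\newcommand{\Gammaqbarp}{\Gamma_{\qqbar,\pp}^{m,n}}
\newcommand{\JB}{J_{\bar{\mathbf B}}}
\DeclareMathOperator{\init}{in}

\title{Elementary Algebra of Camera Resectioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

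\begin{document}
\begin{abstract}
Connelly, Duff, and Loucks-Tavitas showed that the $k$-focal polynomials with
$6\le k\le 12$ are a universal Gr\"obner basis for the resectioning ideal of any
arrangement of world points, no four of which are coplanar. We give a short,
self-contained proof of this theorem, based on one resultant, one limit, and
linear algebra. It includes a half-page proof of the universal Gr\"obner basis
criterion of Huang and Larson. The argument extends to arbitrary arrangements of
linear projections.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A pinhole camera is a $3\times4$ matrix $A$ of rank three, which takes a world
point $q\in\PP^3$ to the image point $Aq\in\PP^2$. Two basic tasks of computer
vision ask for one factor of this product, given the other factor and the image.
In \emph{triangulation} the unknown is the world point, and in
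\emph{resectioning} it is the camera. In either task, the image data that admit
an exact solution satisfy polynomial constraints, and one would like to know all
of them.

For triangulation with generic cameras, Aholt, Sturmfels, and Thomas~\cite{AST}
proved that certain determinants, the \emph{focals}, are a universal Gr\"obner
basis for the ideal of constraints. Agarwal et al.~\cite{atlas} raised the
corresponding question for resectioning, and Connelly, Duff, and
Loucks-Tavitas~\cite{CDL} answered it. Theirs is the only proof we know of. It
changes coordinates to reach a generic arrangement, introduces four auxiliary
ideals with symbolic coefficients, applies Boocher's theorem on sparse
determinantal ideals~\cite{boocher}, follows a Gr\"obner basis along a chain of
ideal quotients, and specializes. Further arguments treat the zero set and
saturation.

A more recent route to theorems of this kind is a criterion of Huang and
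Larson~\cite{HL}, which is proved by passing to closures in $(\PP^1)^N$. Duff,
Kendrick, and Thomas~\cite{DKT} gave a simpler proof of the criterion for prime
ideals, using Stanley--Reisner theory and multidegrees. They then recovered the
triangulation theorem by classifying the facets of a simplicial complex, checking
a base case by computer, and using induction. Alstad, Duff, and
Katzman~\cite{ADK} have applied the criterion to Segre-determinantal loci.

\subsection{Results and Organization}

We reprove the theorem of~\cite{CDL}, stated below as Theorem~\ref{thm:main},
for any numbers of cameras and points. We take the second route, but replace both
of its stages by direct arguments.
\begin{enumerate}
\item The Huang--Larson criterion follows from the definition of a Gr\"obner
basis by eliminating one variable at a time (Lemma~\ref{lem:criterion}). No
homogenization, simplicial complex, dimension, or degree is involved.
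\item Its hypothesis follows by extracting a focal from any constraint whose set
of variables is minimal (Proposition~\ref{prop:focal}). No classification or
computation is involved.
\end{enumerate}
The proof invokes no result from the papers above; borrowed ideas are credited
where they occur. Section~\ref{sec:setup} states the theorem and
Section~\ref{sec:proof} proves it. Section~\ref{sec:hyper} records what the same
proof gives when the genericity assumption is dropped.

\subsection{Notation and conventions}

We work over $\CC$ and mostly keep the notation of~\cite{CDL}. A bar marks given
data, and $\sim$ denotes equality in projective space. The ring $\CC[\pp]$ has the
$3mn$ variables $p_{ij}[r]$, where $i\in[m]$ indexes a camera, $j\in[n]$ a world
point, and $r\in[3]$ a coordinate. A set $S$ of variables generates the subring
$\CC[S]$. A polynomial is \emph{multiaffine} if it has degree at most one in each
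variable.

Given a monomial order, $\init(f)$ is the leading monomial of $f\neq0$. A finite
subset $G$ of an ideal $J$ is a \emph{Gr\"obner basis} if, for each nonzero
$f\in J$, some nonzero $g\in G$ satisfies $\init(g)\mid\init(f)$. It then
generates $J$. It is \emph{universal} if it is a Gr\"obner basis for every
monomial order.

\section{Resectioning ideals and focals}\label{sec:setup}

Let $\GammaAqp$ be the Zariski closure of
\[
\{(\bA,\qq,\pp)\in(\PP^{11})^m\times(\PP^3)^n\times(\PP^2)^{mn}
\mid A_iq_j\sim p_{ij}\text{ for all }i,j\}.
\]

\begin{definition}\label{def:resectioning}
The \emph{resectioning variety} of $\qqbar\in(\PP^3)^n$ is
\[
\Gammaqbarp=\{\pp\in(\PP^2)^{mn}\mid(\bA,\qqbar,\pp)\in\GammaAqp
\text{ for some }\bA\}.
\]
Its multigraded vanishing ideal $I(\Gammaqbarp)\subset\CC[\pp]$ is the
\emph{resectioning ideal}.
\end{definition}

Choose vectors $\bar q_j\in\CC^4$ representing the world points. If the entries
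of $A$ are listed row by row, the linear map $A\mapsto A\bar q_j$ has the
$3\times12$ matrix $\bar Q_j=I_{3\times3}\otimes\bar q_j^\top$. For $i\in[m]$ and
$\sigma=\{\sigma_1,\dots,\sigma_k\}\subset[n]$, consider the $3k\times(12+k)$
\emph{focal matrix}
\begin{equation}\label{eq:focal}
M_{i,\sigma}=
\begin{bmatrix}
\bar Q_{\sigma_1}&p_{i\sigma_1}&&\\
\vdots&&\ddots&\\
\bar Q_{\sigma_k}&&&p_{i\sigma_k}
\end{bmatrix}.
\end{equation}
Its kernel consists of the pairs $(A,-\lambda)$ with $A\bar q_j=\lambda_jp_{ij}$
for all $j\in\sigma$. We call the first twelve columns its \emph{constant part}.
Each row contains exactly one variable and no variable occurs twice. Hence we may
name the rows by their variables, and all minors are multiaffine.

\begin{definition}\label{def:focal}
A \emph{$k$-focal} is a $(12+k)\times(12+k)$ minor of some $M_{i,\sigma}$ with
$\#\sigma=k$. Such minors exist only if $3k\ge12+k$, that is, $k\ge6$. The
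\emph{focal ideal} $I_m(\qqbar)$ is generated by the $k$-focals for $6\le k\le n$.
\end{definition}

For comparison, we list two earlier results. Neither is used below.

\begin{theorem}\label{thm:earlier}
Consider surjective linear maps $\bar B_j:\CC^N\to\CC^{d_j}$ and the vanishing
ideal of the closed image of $\PP^{N-1}\dashrightarrow\prod_j\PP^{d_j-1}$.
\begin{enumerate}
\item \cite[Theorem 2.1]{AST} Suppose $N=4$, all $d_j=3$, and the stack of the
$\bar B_j$ has no vanishing $4\times4$ minor. Then the maximal minors of the
matrices~\eqref{eq:focal}, with $\bar B_j$ in place of $\bar Q_j$ and
$2\le k\le4$, are a universal Gr\"obner basis.
\item \cite{Li,CDG} For any $\bar B_j$, the ideal is Cartwright--Sturmfels. In
particular, all of its initial ideals are radical.
\end{enumerate}
\end{theorem}

The difficulty in resectioning is that the stack of the $\bar Q_j$ has many
vanishing maximal minors, however general the world points are. The conclusion of
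part (1) holds nonetheless.

\begin{theorem}[{\cite[Theorem 6]{CDL}}]\label{thm:main}
Let $m,n\ge1$, and suppose that no four points of $\qqbar\in(\PP^3)^n$ lie in a
plane. Then
\[
I(\Gammaqbarp)=I_m(\qqbar),
\]
and the $k$-focals with $6\le k\le12$ are a universal Gr\"obner basis of this
ideal.
\end{theorem}

We will work with the ideal $J\subset\CC[\pp]$ of all polynomials that vanish on
the image of
\[
\phi:(\CC^{3\times4})^m\times\CC^{mn}\to(\CC^3)^{mn},
\qquad
(\bA,\mu)\mapsto(\mu_{ij}A_i\bar q_j)_{i,j}.
\]

\begin{proposition}\label{prop:easy}
For every $\qqbar$, we have $I_m(\qqbar)\subset I(\Gammaqbarp)\subset J$.
\end{proposition}

\begin{proof}
If $A_iq_j\sim p_{ij}$ for all $i,j$, then each focal matrix built from
$(\qq,\pp)$ has a nonzero kernel. This condition is closed and does not depend on
the representatives of $q_j$ and $p_{ij}$, so it holds on all of $\GammaAqp$.
Taking $\qq=\qqbar$ gives the first inclusion. The second holds because
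$\phi(\bA,\mu)$ represents a point of $\Gammaqbarp$ for a dense set of
$(\bA,\mu)$.
\end{proof}

A focal need not involve the variables of all its rows. The following example
shows this effect, which the proof will exploit.

\begin{example}\label{ex:eight}
Take $(m,n)=(1,8)$ and write $p_j$ for $p_{1j}$. Form the $8$-focal $g$ on the
sixteen rows $p_j[1],p_j[2]$ and the four rows $p_1[3],\dots,p_4[3]$. Columns $9$
to $12$ vanish outside these last four rows. Expanding along those columns, and
then along the last eight, gives
\[
g=\pm\det\begin{bmatrix}\bar q_1&\bar q_2&\bar q_3&\bar q_4\end{bmatrix}\cdot
\det\begin{bmatrix}
p_1[2]\,\bar q_1^\top&-p_1[1]\,\bar q_1^\top\\
\vdots&\vdots\\
p_8[2]\,\bar q_8^\top&-p_8[1]\,\bar q_8^\top
\end{bmatrix}.
\]
The four extra rows raise the rank of the constant part from $8$ to $12$, and
their variables drop out.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

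\subsection{Proof outline}

Call a set $S$ of variables \emph{dependent} for an ideal $J$ if
$J\cap\CC[S]\ne0$. There are three steps.
\begin{enumerate}
\item \textbf{Reduce to a statement about sets of variables.} Nonzero multiaffine
elements of an ideal are a universal Gr\"obner basis as soon as every dependent
set contains the variables of one of them.
\item \textbf{Find a focal in each dependent set.} Here $J$ is the ideal of the
image of $\phi$.
\item \textbf{Compare the ideals.} The focals then generate $J$, so the inclusions
of Proposition~\ref{prop:easy} are equalities.
\end{enumerate}

\subsection{A Gr\"obner basis tool}

The statement of the next lemma is the criterion of Huang and
Larson~\cite[Theorem 2.7]{HL}, expressed through elimination ideals; see
also~\cite[\S\S2--3]{DKT}. To our knowledge, the proof is new.

\begin{lemma}\label{lem:criterion}
Let $J$ be any ideal of a polynomial ring over $\CC$, and let $G\subset J$ be a
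finite set of nonzero multiaffine polynomials. If $G\cap\CC[S]\ne\emptyset$ for
every dependent set $S$, then $G$ is a universal Gr\"obner basis of $J$.
\end{lemma}

\begin{proof}
Fix a monomial order. We show by induction on $\#S$ that, for each nonzero
$f\in J\cap\CC[S]$, some $g\in G\cap\CC[S]$ satisfies $\init(g)\mid\init(f)$.

Call a variable \emph{foreign} if it does not divide $\init(f)$. From the nonempty
set $G\cap\CC[S]$, choose $g$ so that $\init(g)$ contains as few foreign variables
as possible. If it contains none, as must be the case for $S=\emptyset$, then
$\init(g)\mid\init(f)$ because $\init(g)$ is squarefree.

Suppose instead that a foreign variable $x$ divides $\init(g)$. Write
\[
g=ax-b,\qquad f=\sum_{s=0}^df_sx^s,\qquad a,b,f_s\in\CC[S\setminus\{x\}].
\]
Then $\init(f)=\init(f_0)$, and $\init(g)=x\init(a)$ exceeds every monomial of
$b$. Eliminate $x$ by forming the resultant
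\begin{equation}\label{eq:resultant}
h=\sum_{s=0}^df_s\,b^sa^{d-s}\in\CC[S\setminus\{x\}].
\end{equation}
Since $h\equiv a^df\pmod g$, we have $h\in J$. The summand with $s=0$ has leading
monomial $\init(f)\init(a)^d$, whereas a nonzero summand with $s\ge1$ has leading
monomial
\[
\init(f_s)\init(b)^s\init(a)^{d-s}
<\init(f_s)\,x^s\init(a)^d
\le\init(f)\init(a)^d.
\]
Thus $h\neq0$ and $\init(h)=\init(f)\init(a)^d$. By induction, this monomial is
divisible by $\init(g')$ for some $g'\in G\cap\CC[S\setminus\{x\}]$. Every foreign
variable in $\init(g')$ must divide $\init(a)=\init(g)/x$. So $\init(g')$ has
fewer foreign variables than $\init(g)$, a contradiction.
\end{proof}

For $d=1$, the resultant~\eqref{eq:resultant} is the ``merge'' operation
of~\cite{HL}, which is used there to construct generators of matrix Schubert
ideals.

\subsection{Minimal dependent sets}\label{subsec:dependent}

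We return to the ideal $J$ of the image of $\phi$. Let $S$ be an inclusion-minimal
dependent set. Choose a nonzero $f\in J\cap\CC[S]$ and any point
$\zz=(z_{ij})\in(\CC^3)^{mn}$ with $f(\zz)\ne0$. Since $J$ contains no nonzero
constant, we can fix a camera index $i$ that occurs in $S$. Let $R\subset S$
consist of the variables with this camera index, and let $\sigma\ne\emptyset$ be
the set of point indices $j$ that occur in $R$.

\begin{lemma}\label{lem:scales}
Suppose that $A\in\CC^{3\times4}$ and $\lambda\in\CC^\sigma$ satisfy
\begin{equation}\label{eq:system}
(A\bar q_j)[r]=\lambda_j\,z_{ij}[r]\qquad\text{whenever }p_{ij}[r]\in R.
\end{equation}
Then $\lambda=0$.
\end{lemma}

The proof adapts the perturbation of a camera used in~\cite[Proposition 7]{CDL}.

\begin{proof}
Let $U=\{p_{ij}[r]\in R\mid\lambda_j\ne0\}$. Obtain $h\in\CC[S\setminus U]$ from
$f$ by giving the variables in $U$ their values at $\zz$. Then $h\ne0$, since
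$h(\zz)=f(\zz)$. We will show that $h\in J$. Minimality of $S$ then forces
$U=\emptyset$, which means $\lambda=0$.

Take any parameters $(\bA,\mu)$ and any $t\ne0$. Replace $A_i$ by $A+tA_i$. For
$j\in\sigma$, replace $\mu_{ij}$ by $1/\lambda_j$ if $\lambda_j\ne0$, and by
$\mu_{ij}/t$ if $\lambda_j=0$. Let $\pp(t)$ be the image of the new parameters
under $\phi$. By~\eqref{eq:system}, a variable $p_{ij}[r]\in R$ takes at $\pp(t)$
the value
\[
\begin{cases}
z_{ij}[r]+t\,(A_i\bar q_j)[r]/\lambda_j&\text{if }\lambda_j\ne0,\\
\mu_{ij}\,(A_i\bar q_j)[r]&\text{if }\lambda_j=0.
\end{cases}
\]
The other cameras have not moved. Thus $\pp(t)$ agrees with $\phi(\bA,\mu)$ on
$S\setminus U$, and its coordinates in $U$ tend to those of $\zz$ as $t\to0$.
Since $f\in J\cap\CC[S]$, we get
$h(\phi(\bA,\mu))=\lim_{t\to0}f(\pp(t))=0$.
\end{proof}

\begin{proposition}\label{prop:focal}
Suppose that $n\ge4$ and that no four of the $\bar q_j$ are coplanar. Then
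$\CC[S]$ contains a nonzero $k$-focal with $6\le k\le12$.
\end{proposition}

\begin{proof}
Put $k=\#\sigma$, and let $Q$ be the constant part of $M_{i,\sigma}$. For a set
$W$ of rows, we write $Q[W]$ and $M_{i,\sigma}[W]$ for the submatrices on those
rows.

\emph{(a) The matrix $Q$ has rank $12$.} The vectors $\bar q_j$, $j\in\sigma$, are
linearly dependent, since otherwise~\eqref{eq:system} could be solved with all
$\lambda_j=1$. Any four of the $\bar q_j$ are a basis of $\CC^4$, so $k\ge5$ and
these $k$ vectors span $\CC^4$. Hence only $A=0$ annihilates all of them.

\emph{(b) Choice of the focal.} Let $T$ be an inclusion-minimal set of rows such
that $Q[R\cup T]$ has rank $12$, and put $M=M_{i,\sigma}[R\cup T]$. If
$(A,-\lambda)$ is in the kernel of $M(\zz)$, then $\lambda=0$ by
Lemma~\ref{lem:scales}, and then $A=0$ by the choice of $T$. So $M$ has a nonzero
minor $g$ of size $12+k$. This is a $k$-focal, and in particular $k\ge6$.

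\emph{(c) We have $g\in\CC[S]$.} Let $x\in T$. By minimality of $T$, some vector
$v\ne0$ is annihilated by all rows of $Q[R\cup T]$ other than $x$. The vector
$Q[R\cup T]\,v$ is nonzero, so this combination of the constant columns of $M$ is
supported exactly on row $x$. Subtracting a polynomial multiple of it from the
column containing $x$ erases $x$ from $M$, and changes no other entry and no
maximal minor. Hence $g$ involves no variable of $T$, and
$g\in\CC[R]\subset\CC[S]$.

\emph{(d) We have $k\le12$.} As $g\ne0$, each $j\in\sigma$ contributes at least one
of the $12+k$ rows of $g$. If $k>12$, then $12+k<2k$, so some $j$ contributes
exactly one row $x$. As in~\cite[Proposition 18]{CDL}, expansion along the column
containing $x$ gives $g=\pm xg'$, where $g'$ is a $(k-1)$-focal of
$M_{i,\sigma\setminus\{j\}}$. By (c) and Proposition~\ref{prop:easy}, $g'$ is a
nonzero element of $J\cap\CC[S\setminus\{x\}]$. This contradicts the minimality of
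$S$.
\end{proof}

\subsection{Completing the proof}

Let $n\ge4$, and let $G$ be the set of nonzero $k$-focals with $6\le k\le12$.
These are multiaffine, and they lie in $J$ by Proposition~\ref{prop:easy}. Every
dependent set contains a minimal one, so Proposition~\ref{prop:focal} supplies the
hypothesis of Lemma~\ref{lem:criterion}. Therefore $G$ is a universal Gr\"obner
basis of $J$, and
\[
J=\langle G\rangle\subset I_m(\qqbar)\subset I(\Gammaqbarp)\subset J.
\]

For $n\le3$ there are no focals, and we only need $I(\Gammaqbarp)=0$. The
projection of the projective variety $\GammaAqp$ to $(\PP^3)^n\times(\PP^2)^{mn}$
is closed. It is also dense, since a camera can take up to three general world
points to general image points. So the projection is surjective, and
$\Gammaqbarp=(\PP^2)^{mn}$. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The argument never compares leading terms for structured and for generic
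matrices, and this avoids a problematic step in the arXiv version of~\cite{CDL}.
The proof of Proposition 20(2) there asserts that a polynomial in the structured
focal ideal has the same leading monomial as its generic lift, for a product order
that compares $\pp$ first. For the $6$-focal and the lexicographic order on $\pp$,
however, the $\pp$-parts of these monomials are the two different monomials
displayed in~\cite[Example 8]{CDL}.
\end{remark}

\section{Arbitrary hypercameras}\label{sec:hyper}

Noncoplanarity, and the special shape of the $\bar Q_j$, entered only in step (a)
of Proposition~\ref{prop:focal}. That step can be skipped if redundant columns are
discarded.

Let $\bar B_j\in\CC^{d_j\times N}$, $j\in[n]$, be any nonzero matrices. Let $\JB$
be the ideal of polynomials in $p_1,\dots,p_n$ that vanish at
$(\mu_j\bar B_jv)_j$ for all $v\in\CC^N$ and $\mu\in\CC^n$. For nonempty
$\sigma\subset[n]$, let $\rho(\sigma)$ be the rank of the stack of the $\bar B_j$,
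$j\in\sigma$. Form the matrix~\eqref{eq:focal} from these $\bar B_j$, keeping only
$\rho(\sigma)$ independent columns of its constant part. Call its minors of size
$\rho(\sigma)+\#\sigma$ the \emph{$\sigma$-focals}. Another choice of columns
multiplies them by a nonzero constant.

\begin{theorem}\label{thm:hyper}
The $\sigma$-focals with $\#\sigma\le\rho(\sigma)$ are a universal Gr\"obner basis
of $\JB$.
\end{theorem}

\begin{proof}
Suppose $p_j=\mu_j\bar B_jv$ with all $\mu_j\ne0$. The sum over $j\in\sigma$ of
$\mu_j^{-1}$ times the column of $p_j$ then lies in the span of the constant
columns. By density, every $\sigma$-focal belongs to $\JB$.

The proof of Lemma~\ref{lem:scales} uses only the linearity of
$A\mapsto A\bar q_j$, so it applies to $v\mapsto\bar B_jv$. The constant part now
has full column rank by construction. Steps (b) and (c), with $\rho(\sigma)$ in
place of $12$, therefore give a nonzero $\sigma$-focal $g\in\CC[S]$ for each
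minimal dependent set $S$. If $\#\sigma>\rho(\sigma)\ge1$, step (d) gives
$g=\pm xg'$ with $x$ an entry of some $p_j$. Since $g'\ne0$, the retained columns
stay independent when block $j$ is deleted. So
$\rho(\sigma\setminus\{j\})=\rho(\sigma)$ and $g'$ is a
$(\sigma\setminus\{j\})$-focal, contradicting the minimality of $S$. Now apply
Lemma~\ref{lem:criterion}.
\end{proof}

For pinhole cameras with pairwise distinct centers, $\rho(\sigma)=4$ whenever
$\#\sigma\ge2$. Thus the conclusion of Theorem~\ref{thm:earlier}(1) needs only
distinct centers.

\begin{remark}
Two earlier works are close to Theorem~\ref{thm:hyper}. Conca, De Negri, and
Gorla~\cite{CDG} express the ideal of the closure of a linear space in a product
of projective spaces as a sum of determinantal ideals. Also, the variety of $\JB$
is a Hadamard product of two linear spaces, and Bernstein~\cite{bernstein}
describes the dependent sets of such products combinatorially. The argument of
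Section~\ref{subsec:dependent} takes the place of such a description.
\end{remark}

\section{Conclusion}

The focals are a universal Gr\"obner basis for two reasons: they are multiaffine,
and every set of variables that supports a constraint supports a focal. Both
properties can be checked in the original image coordinates, for all cameras at
once.

Some questions from~\cite{CDL} are not settled here. We have not determined which
focals are needed merely to generate $I_m(\qqbar)$. Moreover, when the world
points are in special position, Theorem~\ref{thm:hyper} describes the closed image
of $A\mapsto(A\bar q_j)_j$, which can be strictly smaller than the variety of
Definition~\ref{def:resectioning}. This already happens for $n=2$ and
$\bar q_1=\bar q_2$. It would be interesting to find the ideal of the larger
variety in general.

\end{document}
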